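# Universal abelian p-groups for purity below the continuum and at $\aleph_{\omega+1}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All groups are abelian, and $p$ is a fixed prime. Let $\mathsf{Univ}(\lambda)$ say that some $p$-group of cardinality $\lambda$ contains a pure copy of every $p$-group of cardinality $\le\lambda$. Fuchs [F, Problem 5.1] asks for which $\lambda$ this holds, and asks the same for torsion-free groups.

### Known results

- **(K1)** $\mathsf{Univ}(\aleph_0)$ holds. This is the main theorem of Herzog and Mazari-Armida [HM].
- **(K2)** $\mathsf{Univ}(\lambda)$ holds if $\lambda^{\aleph_0}=\lambda$, or if $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$ [M]. See [KS1, S5, KM] for separable and torsion-free groups.
- **(K3)** $\mathsf{Univ}(\lambda)$ fails if $\lambda$ is regular and $\mu^+<\lambda<\mu^{\aleph_0}$ for some infinite $\mu$. It fails at $\aleph_1$ under $\clubsuit+\neg\mathrm{CH}$ [KS1, M].

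Three cases remain.

1. For singular $\lambda$, the known non-existence proofs need pcf hypotheses that are not known to hold in ZFC [KS2, S3, S4].
2. For $\lambda=\aleph_1<2^{\aleph_0}$, I know of no existence result for purity. The consistency results in [S3, §4] concern groups under embeddings that need not be pure.
3. The case $\lambda=\mu^+<\mu^{\aleph_0}$, with $\mu>2^{\aleph_0}$ singular, is Case 5 of Shelah [S4, §0], who expects consistency results there. Graphs have been treated at such cardinals [DS, CDM, PS], but as far as I know groups have not.

### New results

**Theorem A (ZFC).** If $\aleph_2\le\lambda<2^{\aleph_0}$, then $\mathsf{Univ}(\lambda)$ fails, whether $\lambda$ is regular or singular.

With (K2), this shows that under the singular cardinal hypothesis, for every $\lambda\ge\aleph_2$, $\mathsf{Univ}(\lambda)$ holds if and only if $\lambda\ge2^{\aleph_0}$.

**Theorem B.** It is consistent with ZFC that $2^{\aleph_0}=\aleph_2$ and $\mathsf{Univ}(\lambda)$ holds for every infinite $\lambda$, including $\aleph_1$.

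**Theorem C.** Relative to a supercompact cardinal, $\mathsf{Univ}(\aleph_{\omega+1})$ is independent of
$$\mathrm{ZFC}+\text{“}\aleph_\omega\text{ is a strong limit and }2^{\aleph_\omega}=\aleph_{\omega+2}\text{”}.$$
In the positive model, $\mathsf{Univ}(\lambda)$ holds for every infinite $\lambda$. In that model the torsion-free groups, and the class of all abelian groups, also have universal members for purity of cardinality $\aleph_{\omega+1}$.

Thus the theorem of [HM] can hold at every infinite cardinal even when CH or the singular cardinal hypothesis fails. By (K3), the values $\aleph_2$ and $\aleph_{\omega+2}$ are the largest that allow this. I do not settle in ZFC the singular $\lambda$ with $2^{\aleph_0}<\mu^+<\lambda<\mu^{\aleph_0}$.

### Sources of the methods

Lemma 2.1 is the argument of Kojman and Shelah [KS1, KS2]. Section 3 combines Baumgartner's finite conditions for clubs with Shelah's idea [S1] of mapping points to generic points of a set that is kept nonmeagre. Section 4 follows the scheme of [DS]: prepare a supercompact cardinal, then singularize it. The preparation adapts Asperó's forcing for many clubs [As]. Ultrapowers with the closure property (H1) below are studied in [BG].

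Notation is local to each section. Stronger forcing conditions are smaller.

## 2. Proof of Theorem A

Let $U$ witness $\mathsf{Univ}(\lambda)$. Put $W_n=U[p]/(U[p]\cap p^{n+1}U)$, with quotient map $\pi_n$. Fix a basis of each $W_n$, and let $\|w\|$ be the size of the support of $w$.

Let $V=\mathbb F_p^{(\Omega)}$ and $X\subseteq V^\omega$, where $|\Omega|,|X|\le\lambda$. Identify $V^\omega$ with the socle of $\prod_n\mathbb Z(p^{n+1})^{(\Omega)}$. An element $x\in V^\omega$ is divisible by $p^{n+1}$ exactly when $x(0)=\dots=x(n)=0$.

Take a pure torsion subgroup of this product, of size $\le\lambda$, containing $X$ and the finitely supported sequences. A pure embedding $f$ of it into $U$ induces injective linear maps $f_n:V^{n+1}\to W_n$ with
$$\pi_nf(x)=f_n(x(0),\dots,x(n))\qquad(x\in X).\tag{1}$$

**Lemma 2.1.** Let $\mu<\chi\le\lambda$ be infinite cardinals, with $\chi$ regular. Assume:

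- (a) there are $\chi$ increasing functions $C:\mu\to\chi$ such that every club of $\chi$ contains the range of one of them;
- (b) there are at most $\lambda$ subsets of $\lambda$ of size $\chi$ such that every subset of size $\chi$ is covered by countably many of them.

Then $\mathsf{Univ}(\lambda)$ implies $\mu^{\aleph_0}\le\lambda$.

*Proof.* Transfer the family in (b) to $U[p]$. Write each member $A$ as a continuous increasing union of sets $A_\xi$ ($\xi<\chi$) of size $<\chi$. Let $V$ have basis $\{e_\alpha:\alpha<\chi\}$.

Given a strictly increasing $r\in\mu^\omega$, put $x_C(n)=e_{C(r(n))}$ for each $C$ in (a). Obtain $f$ and $f_n$ as in (1), and cover the elements $f(x_C)$ by countably many sets $A$. Two filtrations of one set agree on a club. So for club many $\xi$, for all these $A$, all $n$, and all $v$ with $f_n(v)\in\pi_n[A]$,
$$v\text{ is supported below }\xi\iff f_n(v)\in\pi_n[A_\xi].$$
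Choose $C$ with range in this club, and one of these sets $A$ containing $u=f(x_C)$. Then $r(n)<i$ if and only if $\pi_nu\in\pi_n[A_{C(i)}]$. So $r$ is determined by $(C,A,u)$, and there are at most $\lambda$ such triples. ∎

We use two ZFC theorems of Shelah [S2].

- Club guessing: (a) holds for $\mu=\omega$ and $\chi=\omega_2$.
- There are regular cardinals $\aleph_2<\theta_0<\theta_1<\dots<\aleph_\omega$ and a sequence $\langle h_\zeta:\zeta<\aleph_{\omega+1}\rangle$ that is increasing and cofinal in $\prod_i\theta_i$ under eventual domination $\le^*$.

Since $[\aleph_k]^{\aleph_2}$ has a cofinal subset of size at most $\aleph_k$, Lemma 2.1 proves Theorem A for $\lambda\le\aleph_\omega$. For larger $\lambda$ we avoid covering assumptions by using the sizes of supports.

Let $V$ have basis $\{e_{i,\alpha}:i<\omega,\ \alpha<\theta_i\}$.

**Lemma 2.2.** There is a family $\mathcal V$ of at most $\aleph_{\omega+1}$ sequences $\langle v_k:k<\omega\rangle$ in $V$, each with $v_0=0$, with the following property. For any injective linear maps $f_n:V^{n+1}\to W_n$, some member of $\mathcal V$ satisfies
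$$\|f_n(w_0,\dots,w_{n-1},v_k)\|\ge k$$
for all $n,k$ and all $w_0,\dots,w_{n-1}\in\{v_0,\dots,v_{k-1}\}$.

*Proof.* A *chain* is a pointwise strictly increasing and continuous sequence $\langle g_\xi:\xi\le\omega_2\rangle$ in $\prod\theta_i$ such that $g_\xi\le^*h_{\zeta_\xi}\le g_{\xi+1}$ for some increasing sequence $\langle\zeta_\xi:\xi<\omega_2\rangle$.

If two chains have the same $\sup\zeta_\xi$, then $g_\xi\le^*g'_{\omega_2}$ for all $\xi<\omega_2$. One threshold works for cofinally many $\xi$, so $g_{\omega_2}\le^*g'_{\omega_2}$. By symmetry the last terms are eventually equal. Hence there are at most $\aleph_{\omega+1}$ possible last terms. Select one chain for each. Every chain agrees, on a club of $\omega_2$, with the selected chain having the same last term.

For each selected chain and each club guessing function $C$, put into $\mathcal V$ the sequence
$$v_k=\sum_{j<k}e_{i_j,\;g_{C(j)}(i_j)},\qquad\text{where } i_j=k^2+k-j.$$

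Given the maps $f_n$, build a chain as follows. At step $\xi+1$, for each $i$, let $Z$ be the span of the $e_{l,\beta}$ for which either $l<i$ or $\beta=g_{\xi'}(l)$ for some $\xi'\le\xi$. Let $S_n$ be the union of the supports of the elements of $f_n[Z^{n+1}]$. These sets have size $<\theta_i$. By injectivity, fewer than $\theta_i$ ordinals $\alpha$ satisfy
$$\operatorname{supp}f_n(0,\dots,0,e_{i,\alpha})\subseteq S_n\quad\text{for some }n.$$
Choose $g_{\xi+1}(i)$ above all of them, and large enough to continue the chain.

Choose $C$ with $C(0)>0$ on whose range this chain agrees with a selected one. Consider the $j$-th summand of the resulting $v_k$. All other summands, and all $v_{k'}$ with $k'<k$, lie in the space $Z$ for $i=i_j$ and $\xi=C(j-1)$ (take $\xi=0$ if $j=0$). So the image of the $j$-th summand has a support element that nothing else can cancel. These $k$ support elements are distinct. ∎

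Now let $\lambda>\aleph_\omega$. For a strictly increasing $k\in\omega^\omega$ and $r\subseteq\omega$, let $X(k,r)$ contain, for each member of $\mathcal V$, the sequence
$$x(n)=\begin{cases}v_{k(n)}&\text{if }n\in r,\\0&\text{otherwise.}\end{cases}$$
Applying (1) and Lemma 2.2 to $X(k,\omega)$ gives $u\in U[p]$ with $\|\pi_nu\|\ge k(n)$ for all $n$. As $k$ was arbitrary, there is a dominating family of size $\le\lambda$.

So fix a family $\mathcal D$ of at most $\lambda$ functions $\omega^2\to\omega$ that is cofinal in the pointwise order. For $d\in\mathcal D$ choose a strictly increasing $k_d$ with
$$k_d(n)>\sum_{m<n}d(n,k_d(m)).$$

Given $r\subseteq\omega$, apply (1) to $\bigcup_{d\in\mathcal D}X(k_d,r)$, and take $\langle v_k\rangle$ from Lemma 2.2. Choose $d\in\mathcal D$ with $d(n,k)\ge\|f_n(0,\dots,v_k,\dots,0)\|$ for all $n,k$ and every position of $v_k$. Let $x\in X(k_d,r)$ correspond to $\langle v_k\rangle$, and put $u=f(x)$.

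If $n\in r$, then $\|\pi_nu\|\ge k_d(n)$. If $n\notin r$, then $\|\pi_nu\|\le\sum_{m<n}d(n,k_d(m))<k_d(n)$. So $(d,u)$ determines $r$, and $2^{\aleph_0}\le\lambda$. This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. The group and the iteration

Start with GCH and $\diamondsuit^*$, for example in $L$. Fix $\vec c=\langle c_\nu:\nu<\omega_1\rangle$ in $\omega^\omega$ such that every dense open set contains all but countably many $c_\nu$. A real is *Cohen over* $N$ if it lies in every dense open set coded in $N$. Thus $c_{N\cap\omega_1}$ is Cohen over every countable $N\prec H(\theta)$ containing $\vec c$. Here and below $\theta$ is large and regular.

For $\gamma\le\omega_1$ let $D_\gamma=\mathbb Z(p^\infty)^{(\gamma\times\omega)}$, and put $D=D_{\omega_1}$. Fix a function $\sigma:D\to D$ with $p\sigma(d)=d$ and $\sigma[D_\gamma]\subseteq D_\gamma$ for all $\gamma$. It acts coordinatewise on $D^\omega$. For $0<\gamma<\omega_1$, fix a bijection $\omega\to D_\gamma[p]$, and let $y_{\nu,\gamma}\in D_\gamma[p]^\omega$ be the image of $c_\nu$.

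Let $H$ be the least subgroup of $D^\omega$ that is closed under $\sigma$ and contains all $y_{\nu,\gamma}$ and all finitely supported sequences. It is a $p$-group of size $\aleph_1$. The universal group will be
$$U=D\oplus\Big(H\cap\prod_nD[p^n]\Big).$$

Call a poset $Q$ *safe* if the following holds for every countable $N\prec H(\theta)$ containing $Q$ and $\vec c$. Each $r\in Q\cap N$ has an $N$-generic extension which, if $c_{N\cap\omega_1}$ is Cohen over $N$, forces it to be Cohen over $N[\Gamma]$. Here $\Gamma$ is the generic filter. In a safe extension of the ground model, $\{c_\nu:\nu<\omega_1\}$ is nonmeagre.

**Lemma 3.1.** Countable support iterations of safe posets are safe.

*Proof.* The iteration is proper. Fix $N$ such that $c=c_{N\cap\omega_1}$ is Cohen over $N$. Call a condition *$c$-generic* if it is $N$-generic and forces $c$ to be Cohen over the extension of $N$.

As in the properness extension lemma [Ab], we prove the following by induction on $\beta\in N$. If $\alpha\in N\cap\beta$, and $q\in P_\alpha$ is $c$-generic and forces "$\dot r\in P_\beta\cap N$ and $\dot r{\restriction}\alpha\in\Gamma_\alpha$", then some $c$-generic $q^+\in P_\beta$ with $q^+{\restriction}\alpha=q$ forces $\dot r\in\Gamma_\beta$.

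Successor steps follow from safety. For limit $\beta$, take $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $N\cap\beta$. List the dense open subsets $\mathcal D_n\in N$ of $P_\beta$, and the names $\dot O_n\in N$ for dense open subsets of $\omega^\omega$. Start with $q_0=q$ and $\dot r_0=\dot r$.

In an extension by $\Gamma_{\alpha_n}\ni q_n$, take the union of the basic open sets $[t]$ such that some $r\le r_n$ in $\mathcal D_n$, with $r{\restriction}\alpha_n\in\Gamma_{\alpha_n}$, forces $[t]\subseteq\dot O_n$. This union is dense open and belongs to $N[\Gamma_{\alpha_n}]$, so it contains $c$. Let $r_{n+1}\in N$ be a witness for some $t\subseteq c$. The induction hypothesis for $\dot r_{n+1}{\restriction}\alpha_{n+1}$ gives $q_{n+1}$. As in the properness proof, $\bigcup_nq_n$ forces every $\dot r_n$ into $\Gamma_\beta$. Hence it is $c$-generic. ∎

**Proposition 3.2.** Suppose $\diamondsuit^*$ holds and $\{c_\nu:\nu<\omega_1\}$ is nonmeagre. Let $G$ be a $p$-group of size $\aleph_1$ with $p^\omega G=0$. Then some safe poset of size $\aleph_1$ adds a homomorphism $\psi=(\psi_n)_n:G\to H$ such that
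$$x\in p^nG\iff\psi_l(x)=0\text{ for all }l\le n.\tag{2}$$

*Proof of Theorem B from the proposition.* Iterate these posets and Cohen forcing with countable support for $\omega_2$ steps. Cohen forcing is safe; see the end of §3.3.

We use the standard facts [Ab] on such iterations of proper posets of size $\aleph_1$ over GCH. Each proper initial segment has a dense subset of size $\aleph_1$, and the whole iteration is $\aleph_2$-cc. The final model has $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and GCH above.

Intermediate models satisfy $\diamondsuit^*$. Indeed, code the poset by $\omega_1$ and a name for $Z\subseteq\omega_1$ by $\dot Z\subseteq\omega_1^2$. For club many $\delta$, the set $Z\cap\delta$ is computed from $\dot Z\cap\delta^2$ and $\Gamma\cap\delta$. With Lemma 3.1, the proposition therefore applies at every stage. By bookkeeping, every such $G$ in the final model has a map $\psi$ satisfying (2).

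By (2), $p^n\psi_n=0$, so $\psi$ maps into the second summand of $U$. If $\psi(x)$ is divisible by $p^n$ there, then $x\in p^nG$.

Given any $p$-group $G'$ of size $\le\aleph_1$, make $G'/p^\omega G'$ a direct summand of such a $G$. Pair the resulting map $G'\to H$ with any embedding $G'\to D$. This embeds $G'$ purely in $U$. All other cardinals are covered by (K1) and (K2). ∎

### 3.2. The poset

Assume that $G$ has underlying set $\omega_1$. Write $G=G_{\omega_1}$ as a continuous union of subgroups $G_\xi$ ($\xi<\omega_1$), with $G_0=0$ and $[G_{\xi+1}:G_\xi]=p$. Put $\overline G_\gamma=\bigcap_n(G_\gamma+p^nG)$.

Let $\gamma_\xi$ be least such that $\overline G_{\gamma_\xi}$ meets $G_{\xi+1}\setminus G_\xi$, and pick $x_\xi$ in the intersection. Then $0<\gamma_\xi\le\xi+1$. Each element of $G$ is uniquely a finite sum $\sum k_\xi x_\xi$ with $0\le k_\xi<p$. Removing top terms one at a time shows that
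$$\sum k_\xi x_\xi\in\overline G_\gamma\iff\gamma_\xi\le\gamma\text{ whenever }k_\xi\ne0.\tag{3}$$

Call a finite $a\subseteq\omega_1$ *closed* if, for each $\xi\in a$, the expansion of $px_\xi$ uses only indices in $a$. The elements whose expansions use only indices in $a$ then form a finite subgroup $G(a)$.

For a finite $e\subseteq\omega_1$ with $0\in e$, consider the following requirement on homomorphisms $\psi_0,\dots,\psi_n$ from a subgroup of $G$ to $D$:
$$(R_n)\qquad x\in G_\gamma+p^nG\iff\psi_0(x),\dots,\psi_n(x)\in D_\gamma\qquad(\gamma\in e).$$

**Lemma 3.3.** Let $F\le F'$ be finite subgroups of $G$. Suppose $\psi_l$ is defined and $(R_l)$ holds on $F'$ for $l<n$, and on $F$ for $l=n$. Then $\psi_n$ extends to $F'$ so that $(R_n)$ holds.

*Proof.* We may assume $F'=F+\langle x\rangle$, with $x\notin F$ and $px\in F$. Let $\gamma\in e\cup\{\omega_1\}$ be least with $x\in F+G_\gamma+p^nG$. Subtracting an element of $F$, assume $x\in G_\gamma+p^nG$. Then $\psi_n(px)$, and $\psi_l(x)$ for $l<n$, lie in $D_\gamma$.

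If $\gamma=0$, put $\psi_n(x)=0$. Otherwise let $\gamma^-=\max(e\cap\gamma)$, and choose
$$\psi_n(x)\in D_\gamma\setminus(D_{\gamma^-}+\psi_n[F])\quad\text{with}\quad p\psi_n(x)=\psi_n(px).$$
This is possible because $D_\gamma$ is divisible and $D_\gamma[p]/D_{\gamma^-}[p]$ is infinite.

Consider $kx+w$ with $0<k<p$ and $w\in F$. At points of $e$ below $\gamma$, both sides of $(R_n)$ fail. At the other points, the requirement reduces to that for $w$. ∎

By $\diamondsuit^*$, fix countable sets $\mathcal A_\delta\subseteq H(\omega_1)$ such that $Z\cap N\in\mathcal A_{N\cap\omega_1}$ whenever $Z\subseteq H(\omega_1)$ and $N\prec H(\theta)$ is countable and contains $Z$ and this sequence.

Recursively choose countable $M_\xi\prec H(\omega_2)$ containing $\xi$, $\langle\nu(\zeta):\zeta<\xi\rangle$, and all the groups and sequences fixed so far. Then choose $\nu(\xi)$ so that $c_{\nu(\xi)}$ is Cohen over $M_\xi$.

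A condition in $Q$ is a tuple $q=(e,J,a,m,F,\psi)$ satisfying the following.

1. $e\subseteq\omega_1$ is finite and contains $0$. The set $J\subseteq\omega_1\setminus e$ is a finite union of closed bounded intervals.
2. $a$ is closed. For $\xi\in a$, the ordinal $\gamma_\xi^q=\min(e\setminus\gamma_\xi)$ exists, and $[\gamma_\xi,\gamma_\xi^q)\subseteq J$.
3. $1\le m<\omega$, and $m$ is *large for* $(a,e)$, meaning that $G(a)\cap(G_\gamma+p^{m-1}G)\subseteq\overline G_\gamma$ for all $\gamma\in e$.
4. $F\supseteq G(a)$ is a finite subgroup, and $\psi_n:F\to D$ ($n<m$) are homomorphisms satisfying $(R_n)$.

Every sufficiently large $m$ satisfies clause 3. Define a homomorphism $\Phi^q:G(a)\to H$ recursively by
$$\Phi^q(x_\xi)=\sigma(\Phi^q(px_\xi))+y_{\nu(\xi),\gamma_\xi^q}.$$
Put $q'\le q$ if each component of $q'$ extends that of $q$, and $\psi'_n(x)=\Phi^q(x)(n)$ for $x\in G(a)$ and $m\le n<m'$. By clause 2, $\Phi^{q'}$ then extends $\Phi^q$, so the order is transitive.

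**Observation.** If we put $\psi_n(x)=\Phi^q(x)(n)$ for $n\ge m$, then every $(R_n)$ holds on $G(a)$.

Indeed, let $\gamma\in e$. If $x\notin\overline G_\gamma$, both sides fail by clause 3 and $(R_{m-1})$. If $x\in\overline G_\gamma$, then $\Phi^q(x)\in D_\gamma^\omega$ by (3) and induction on the generators, so both sides hold.

By Lemma 3.3, we can therefore enlarge $F$ and $m$ at will without changing $e,J,a$. All this remains true if $y_{\nu(\xi),\gamma_\xi^q}$ is replaced by any element of $D_{\gamma_\xi^q}[p]^\omega$. We can also add any sufficiently large ordinal to $e$.

### 3.3. Density and safety

For a countable limit ordinal $\delta>0$, let $Q^\delta$ consist of the conditions with $\max e=\delta$, $J\subseteq\delta$ and $F\subseteq\overline G_\delta$. Their maps take values in $D_\delta$. For $\delta\le\xi<\omega_1$, let $Q_\xi^\delta$ be the countable set of those with $F\subseteq G_\xi$.

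The members of $Q_\delta^\delta$ are exactly the conditions $r^+$ obtained by adding $\delta$ to $e^r$, where all data of $r$ are bounded below $\delta$. This uses that $J$ is bounded below $\delta$, which gives $\gamma_\xi^q<\delta$ for $\xi\in a$.

**Lemma 3.4.** Let $\delta\in e^q$ be a nonzero limit ordinal. There is $q_0\in Q^\delta$, with $F^{q_0}\subseteq G_\delta+G(a^q)$, such that every $r\le q_0$ in $Q^\delta$ has a common extension with $q$ of the form
$$(e^q\cup e^r,\ J^q\cup J^r,\ a^q\cup a^r,\ m^r,\ F^q+F^r,\ \psi').$$

*Proof.* Write $q=(e,J,a,m,F,\psi)$. Add finitely many elements of $G_\delta$ to $F$ so that
$$F\cap(G_\delta+p^nG)\subseteq(F\cap G_\delta)+p^nG\qquad(n<m).$$
Put $a_0=\{\xi\in a:\gamma_\xi\le\delta\}$. By (3), $a_0$ is closed and $G(a_0)=G(a)\cap\overline G_\delta$. Put $F_0=(F\cap G_\delta)+G(a_0)$ and
$$q_0=(e\cap(\delta+1),\ J\cap\delta,\ a_0,\ m,\ F_0,\ \psi{\restriction}F_0).$$

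Let $r\le q_0$ be in $Q^\delta$. Clauses 1 and 2 hold for the unions.

For clause 3, take $x\in G(a)$ and $w\in G(a^r)$ with $x+w\in G_\gamma+p^{m^r-1}G$, where $\gamma\in e\cup e^r$. If $\gamma\ge\delta$, then $w\in\overline G_\gamma$, and largeness in $q$ applies to $x$. If $\gamma<\delta$, largeness in $q$ at $\delta$ gives $x\in G(a_0)$, and largeness in $r$ applies to $x+w$.

Define $\psi'_n$ by recursion on $n<m^r$. Let $A=F$ if $n<m$. Otherwise let $A=G(a)$, with the maps of the Observation. In both cases, each $x\in A\cap(G_\delta+p^nG)$ is congruent modulo $p^nG$ to some $x_0\in A\cap F_0$. By $(R_n)$ at $0$,
$$\psi_l(x)=\psi_l(x_0)=\psi^r_l(x_0)\qquad(l\le n).$$
In particular $\psi_n$ and $\psi_n^r$ agree on $A\cap F^r$, so they combine to a homomorphism on $A+F^r$. We check $(R_n)$ for $x+w$, with $x\in A$ and $w\in F^r$.

- If $\gamma\ge\delta$, then $w$ affects neither side.
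- If $\gamma<\delta$ and $x\notin G_\delta+p^nG$, both sides fail, by the requirement at $\delta$.
- Otherwise the requirement is that of $r$ for $x_0+w$.

Extend to $F+F^r$ by Lemma 3.3. ∎

**Lemma 3.5.** Let $\mathcal D$ be a dense subset of $Q_\delta^\delta$ that belongs to $M_\xi$ for all $\xi\ge\delta$. Then every $q$ with $\delta\in e^q$ is compatible with a member of $\mathcal D$.

*Proof.* By Lemma 3.4, it suffices to prove by induction on $\xi\ge\delta$ that each member of $Q_\xi^\delta$ has an extension in $Q_\xi^\delta$ below a member of $\mathcal D$. The initial and limit cases are immediate. Assume the statement for $\xi$.

Let $S=\{q\in Q_{\xi+1}^\delta:\xi\notin a^q\}$. For $q\in S$, the condition $q_0$ of Lemma 3.4 lies in $Q_\xi^\delta$. Hence $q$ has an extension in $S$ below a member of $\mathcal D$. The countable poset $S$ is defined without $\nu(\xi)$, so $S\in M_\xi$ and $S\subseteq M_\xi$.

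Now let $q\in Q_{\xi+1}^\delta$ with $\xi\in a^q$. Obtain $q^-\in S$ by deleting $\xi$ from $a^q$ and leaving everything else unchanged. Put
$$\gamma=\gamma_\xi^q\le\delta,\qquad T=D_\gamma[p],\qquad z=\sigma(\Phi^{q^-}(px_\xi)).$$
Let $O$ be the set of $y\in T^\omega$ for which there is $q'\le q^-$ in $S$ such that:

- $q'$ is below a member of $\mathcal D$;
- $m'$ is large for $(a'\cup\{\xi\},e')$;
- $\psi'_n(x_\xi)=z(n)+y(n)$ for $m^q\le n<m'$.

Then $O$ is open and belongs to $M_\xi$.

To see that $O$ is dense, let $t\in T^l$ with $l\ge m^q$. By the Observation, with a sequence extending $t$ in place of $y_{\nu(\xi),\gamma}$, lengthen $q^-$ to length $l$ so that $\psi_n(x_\xi)=z(n)+t(n)$ at the new levels. Extend within $S$ below a member of $\mathcal D$. Lengthen again to obtain $q'$ with the required largeness.

For $m^q\le n<m'$, we have $\psi'_n(x_\xi)\in D_\gamma$ by $(R_n)$. We also have $p\psi'_n(x_\xi)=pz(n)$, because $q'\le q^-$. So $\psi'_n(x_\xi)-z(n)\in T$, and $t$ extends to a member of $O$.

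Since $c_{\nu(\xi)}$ is Cohen over $M_\xi$, we get $y_{\nu(\xi),\gamma}\in O$. Take a witness $q'$ and add $\xi$ to $a'$. The result lies in $Q_{\xi+1}^\delta$ and extends both $q$ and $q'$. ∎

*Proof of Proposition 3.2.* We first show by induction on $\xi$ that the conditions with $\xi\in a$ are dense. Given a condition, extend it so that $a\cup\{\xi\}$ is closed and $e\setminus\gamma_\xi\neq\emptyset$. Extend further so that $\delta=\min(e\setminus\gamma_\xi)$ is as small as possible.

Suppose $\delta$ were a limit ordinal above $\gamma_\xi$. The conditions in $Q_\delta^\delta$ whose $e$ meets $[\gamma_\xi,\delta)$ form a dense set satisfying the hypothesis of Lemma 3.5. This contradicts the minimality of $\delta$.

So $[\gamma_\xi,\delta)$ is empty or a closed interval. Add it to $J$, add $x_\xi$ to $F$, increase $m$, and add $\xi$ to $a$.

The generic therefore gives homomorphisms $\psi_n:G\to D$, and $(R_n)$ at $0$ is (2). Each $\psi(x)$ differs from some $\Phi^q(x)$ in finitely many places, so $\psi(x)\in H$.

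For safety, take $N$ and put $\delta=N\cap\omega_1$. By elementarity we may assume that $N$ contains the objects used to define $Q$. Then $r\mapsto r^+$ is an isomorphism of $Q\cap N$ onto $Q_\delta^\delta$, and $r^+\le r$. If $\mathcal D\in N$ is dense, then $\mathcal D\cap N\in\mathcal A_\delta\subseteq M_\xi$ for all $\xi\ge\delta$. By Lemma 3.5, every $r^+$ is $N$-generic.

Suppose $c_\delta$ is Cohen over $N$, and let $\dot O\in N$ name a dense open set. For $r\in Q\cap N$, the sets $[t]$ forced into $\dot O$ by some extension of $r$ have dense union, and this union is in $N$. Hence
$$\{r\in Q\cap N:r\Vdash[t]\subseteq\dot O\text{ for some }t\subseteq c_\delta\}$$
is dense in $Q\cap N$. It is computed from $c_\delta$ and $N\cap\{(r,t):r\Vdash[t]\subseteq\dot O\}$, so it belongs to every $M_\xi$ with $\xi\ge\delta$. By Lemma 3.5, every $r^+$ forces $c_\delta\in\dot O$. ∎

The last density argument also shows that Cohen forcing is safe, since that poset is contained in $N$.

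## 4. Proof of Theorem C

### 4.1. A combinatorial reduction

Consider the following principle.

$(*)_\lambda$: There is a family $\mathcal Y$ of at most $\lambda$ countable subsets of $\lambda$ with this property. For every family $\mathcal X$ of at most $\lambda$ countable subsets of $\lambda$, some injection $f:\lambda\to\lambda$ maps each member of $\mathcal X$ into a member of $\mathcal Y$.

**Lemma 4.1.** If $\lambda\ge2^{\aleph_0}$ and $(*)_\lambda$ holds, then the abelian groups, the $p$-groups and the torsion-free groups each have a universal member for purity of size $\lambda$.

*Proof.* Put $P=\prod_{n\ge1}(\mathbb Z/n)^{(\lambda)}$ and $\Delta=(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(\lambda)}$. Every element of $P$ has countable support in $\lambda$. Let $P_{\mathcal Y}$ be the subgroup of elements whose support is covered by finitely many members of $\mathcal Y$. It has size $\le\lambda$.

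If $|G|\le\lambda$, embeddings $G/nG\to(\mathbb Z/n)^{(\lambda)}$ give a homomorphism $\varphi:G\to P$ with $\varphi^{-1}[nP]=nG$ for all $n$. Apply $(*)_\lambda$ to the supports of the elements of $\varphi[G]$. The resulting $f$ induces a split monomorphism $f_*:P\to P$ with $f_*\varphi[G]\subseteq P_{\mathcal Y}$. Pairing $f_*\varphi$ with an embedding $G\to\Delta$ embeds $G$ purely in $\Delta\oplus P_{\mathcal Y}$. The $p$-primary part of this group is universal for $p$-groups.

For torsion-free groups, use instead $\Delta=\mathbb Q^{(\lambda)}$ and the torsion-free group
$$P=\prod_{q\text{ prime}}\varprojlim_k(\mathbb Z/q^k)^{(\lambda)}.$$
If $G$ is torsion-free, lifts of a basis of $G/qG$ give a $\mathbb Z/q^k$-basis of every $G/q^kG$. This supplies $\varphi$, and the rest is unchanged. ∎

### 4.2. A special normal measure

From now on $\lambda=\kappa^+$. For $\delta<\lambda$ of cofinality $\kappa$, fix an increasing continuous cofinal map $\ell_\delta:\kappa\to\delta$.

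For a club $E\subseteq\lambda$ write $\beta^E=\sup(E\cap\beta)$, and apply this notation pointwise to functions. Each fibre of $\beta\mapsto\beta^E$ has size $\le\kappa$.

"Almost everywhere" (a.e.) refers to a normal measure $\mathcal U$ on $\kappa$ and its finite powers. For $x:\kappa\to\lambda$, let $\lim x$ be the least $\nu$ with $x\le\nu$ a.e.

**Proposition 4.2.** If GCH holds and $\kappa$ is supercompact, there is a forcing extension $W$ with CH, $2^\kappa=2^\lambda=\kappa^{++}$, GCH above, and a normal measure $\mathcal U$ on $\kappa$ such that:

- **(H1)** Every $\lambda$-sequence of ordinals below $j_{\mathcal U}(\kappa)$ belongs to $\operatorname{Ult}(W,\mathcal U)$.
- **(H2)** For every family $X$ of at most $\lambda$ functions $\kappa\to\lambda$, there is a club $E\subseteq\lambda$ such that for each $x\in X$, with $\delta=(\lim x)^E$, either $x^E=\delta$ a.e., or $\operatorname{cf}\delta=\kappa$ and $x^E=\ell_\delta$ a.e.

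*Proof.* Let $V$ be the extension by Laver's preparation. It satisfies CH, and GCH from $\kappa$ on. The proof of Laver's theorem [L] gives the following. If $\Gamma$ is generic over $V$ for a $\kappa$-directed closed poset and $\theta$ is a cardinal, then some forcing extension of $V[\Gamma]$ with no new $\theta$-sequences has an elementary embedding $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$.

**The poset.** Put $I=\kappa^{++}$. There are functions $h_\epsilon:I\to\kappa$ ($\epsilon<\lambda$) such that on each $a\in[I]^{\le\kappa}$ some $h_\epsilon$ is injective. To see this, identify $I$ with ${}^\lambda2$. The elements of $a$ have distinct restrictions to some $\gamma<\lambda$, and there are only $\lambda$ partial injections ${}^\gamma2\to\kappa$ with $\gamma<\lambda$.

A condition in $\mathbb P$ is a set of fewer than $\kappa$ *promises*, of three distinct kinds:

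- *positive:* $(\delta,\epsilon,a)$, where $\delta,\epsilon<\lambda$, $a\in[I]^{\le\kappa}$, and $h_\epsilon{\restriction}a$ is injective;
- *negative:* $(\eta,\beta,\gamma)$, where $\eta\in I$ and $\beta<\gamma<\lambda$;
- *Cohen:* $(\eta,\alpha,z)$, where $\eta\in I$, $\alpha<\kappa$ and $z\in V_\kappa$.

Any two promises in a condition must obey these rules.

- (i) For positive $(\delta',\epsilon',a')$ and $(\delta,\epsilon,a)$, if $\delta'<\delta$ then $\epsilon'<\delta$.
- (ii) For positive $(\delta,\epsilon,a)$ and negative $(\eta,\beta,\gamma)$, if $\eta\in a$ then $\delta\notin(\beta,\gamma]$.
- (iii) Cohen promises with the same $\eta,\alpha$ have the same $z$.

Order $\mathbb P$ by reverse inclusion. It is $\kappa$-directed closed and has size $\kappa^{++}$. Let $\operatorname{dom}(r)$ be the set of coordinates $\eta$ of the negative and Cohen promises of $r$. The *support* of $r$ is the union of $\operatorname{dom}(r)$ and its sets $a$.

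For $\eta<I$, let $\mathbb P_\eta$ consist of the conditions with support in $\eta$. Define $r{\restriction}\eta$ by replacing each $a$ by $a\cap\eta$ and deleting the negative and Cohen promises with coordinate $\ge\eta$. Any extension of $r{\restriction}\eta$ in $\mathbb P_\eta$ is compatible with $r$. So $\mathbb P_\eta$ is a complete suborder.

**The $\kappa^{++}$-chain condition.** We have $\lambda^\kappa=\lambda$. By the $\Delta$-system lemma and counting, among $\kappa^{++}$ conditions there are two that are isomorphic by a bijection of supports fixing the intersection. Their union satisfies (i)–(iii).

**Preservation of $\lambda$.** Take $N\prec H(\chi)$, for large regular $\chi$, of size $\kappa$, with $\kappa\subseteq N$ and ${}^{<\kappa}N\subseteq N$. Let it contain $\mathbb P$, the sequence of the $h_\epsilon$, a given condition $q$, and a given name for a function $\kappa\to\lambda$. Put $\delta=N\cap\lambda$. For a suitable $\epsilon$, the set $q^+=q\cup\{(\delta,\epsilon,N\cap I)\}$ is a condition. It suffices to show that $q^+$ is $N$-generic.

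Let $\mathcal D\in N$ be dense open, and let $r\le q^+$ be in $\mathcal D$. Put $d=\operatorname{dom}(r)\cap N$. Call a positive promise $(\delta',\epsilon',a)\in r$ *low* if $\delta'<\delta$. In that case $\epsilon'<\delta$ by (i). So
$$r_0=(r\cap N)\cup\{(\delta',\epsilon',a\cap d):(\delta',\epsilon',a)\text{ is low}\}$$
belongs to $N$.

Take in $N$ a maximal family of conditions $s\le r_0$ in $\mathcal D$ whose *petals* $\operatorname{dom}(s)\setminus d$ are pairwise disjoint. It has size $>\kappa$. Otherwise it would be contained in $N$, and $r\cup r_0$ could be added to it.

Since $\kappa^{<\kappa}=\kappa$, there is a subfamily in $N$ of size $\kappa$ whose petals have the same order type $\tau<\kappa$ and, for each low $\epsilon'$, the same $h_{\epsilon'}$-values in corresponding positions. By injectivity, the set $a$ of a low promise meets at most $|\tau|$ of these petals. So some $s\in\mathcal D\cap N$ below $r_0$ has a petal missing all those sets $a$.

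We check that $r\cup s$ is a condition.

- Rule (i) holds because the low pairs $(\delta',\epsilon')$ already occur in $s$, and all pairs in $s$ are below $\delta$.
- Rule (iii) holds because Cohen promises of $r$ with coordinate in $N$ belong to $r_0$.
- Suppose a positive promise of $s$ conflicts with a negative promise $(\eta,\beta,\gamma)\in r$. Then $\eta\in N$ and $\beta<\delta$. As $r\le q^+$, also $\gamma<\delta$. So the negative promise is in $r_0\subseteq s$, a contradiction.
- Suppose a positive promise $(\delta',\epsilon',a)\in r$ conflicts with a negative promise of $s$ at $\eta$. Then it is low, so $\eta\in d$ by the choice of $s$. But then $(\delta',\epsilon',a\cap d)\in s$ gives the same conflict inside $s$.

Let $W=V[\Gamma]$ for a generic $\Gamma\subseteq\mathbb P$. The Cohen promises give distinct functions $Z_\eta:\kappa\to V_\kappa$, and counting names gives the stated arithmetic.

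Let $E_\eta$ be the closure in $\lambda$ of the set of $\delta$ such that $\eta\in a$ for some positive $(\delta,\epsilon,a)\in\bigcup\Gamma$. By density it is a club. It misses $(\beta,\gamma]$ whenever the negative promise $(\eta,\beta,\gamma)$ is in $\bigcup\Gamma$.

**The measure.** In $W$, list all $\lambda$-sequences of functions $\kappa\to\lambda$ as $\langle x^\eta_\xi:\xi<\lambda\rangle$ for $\eta<I$, so that the $\eta$-th has a $\mathbb P_\eta$-name. This is possible by the chain condition.

Take $j:V\to M$ as above, with $\theta\ge\kappa^{++}$. Then $m^*=\bigcup j[\Gamma]$ is a condition in $j(\mathbb P)$. Its positive promises have first entry in $j[\lambda]$, and its Cohen promises have second entry below $\kappa$.

We build an increasing sequence of sets of promises, each a condition compatible with $m^*$. Before stage $\eta$ the support is contained in $j(\eta)$. At limits take unions, using the closure of $M$.

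At stage $\eta$, add $m^*{\restriction}j(\eta)$, and extend within $j(\mathbb P_\eta)$ to decide all the values
$$\gamma_\xi=j(\dot x^\eta_\xi)(\kappa)\qquad(\xi<\lambda).$$
Put $\beta_\xi=\sup(j[\lambda]\cap(\gamma_\xi+1))$. Add the negative promise $(j(\eta),\beta_\xi,\gamma_\xi)$ whenever $\beta_\xi<\gamma_\xi$. If every $\gamma_\xi$ is below $j(\kappa)$, also add the Cohen promise $(j(\eta),\kappa,\langle\gamma_\xi:\xi<\lambda\rangle)$. The new promises do not conflict with the earlier ones, which do not mention $j(\eta)$. They do not conflict with $m^*$, by its description above.

Force below the union of $m^*$ and this sequence, and lift $j$ to $W$. Then $\mathcal U=\{A\subseteq\kappa:A\in W,\ \kappa\in j(A)\}$ is a normal measure. It belongs to $W$, because no $\theta$-sequences were added.

For $\xi<\lambda$, let $b_\xi:\kappa\to\kappa$ be the canonical function, so that $j(b_\xi)(\kappa)=[b_\xi]_{\mathcal U}=\xi$. If all $x^\eta_\xi$ take values in $\kappa$, the Cohen promise gives $Z_\eta(\alpha)(b_\xi(\alpha))=x^\eta_\xi(\alpha)$ a.e. Hence $[Z_\eta](\xi)=[x^\eta_\xi]$ for all $\xi<\lambda$. This proves (H1).

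For (H2), let $x=x^\eta_\xi$, $E=E_\eta$, $\gamma=j(x)(\kappa)$ and $\nu=\lim x$. If $\gamma=j(\nu)$, the first alternative holds. Otherwise $\nu$ is a limit ordinal and $\beta=\sup j[\nu]\le\gamma<j(\nu)$. So $\operatorname{cf}\nu=\kappa$ and $\beta=j(\ell_\nu)(\kappa)$. By construction, $j(E)\cap(\beta,\gamma]=\emptyset$.

If $\nu^E<\nu$, then $j(E)\cap\gamma=j(E\cap\nu)$, which gives the first alternative. If $\nu^E=\nu$, then $\sup(j(E)\cap\gamma)=\beta$, which gives the second. ∎

### 4.3. Functions of several variables

Work in $W$, and identify finite subsets of $\kappa$ with increasing sequences. A function on $[\kappa]^n$ is *basic* if it is a constant below $\lambda$ or has the form $s\mapsto\ell_\delta(s(i))$. A *section* of $F$ is a function $s\mapsto F(t^\frown s)$, where $t$ may be empty.

**Lemma 4.3.** For every family $X$ of at most $\lambda$ functions $[\kappa]^n\to\lambda$, of various arities, there is a club $E$ such that for each $F\in X$ every section of $F^E$ is a.e. basic.

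*Proof.* Close $X$ under sections and under $F\mapsto F^-$, where $F^-(s)=\lim_\alpha F(s^\frown\alpha)$. Apply (H2) to the unary members. We show by induction on the arity that $F^E$ is a.e. basic.

The same alternative of (H2) holds for $\alpha\mapsto F(s^\frown\alpha)$ for a.e. $s$. In the first, $F^E(s^\frown\alpha)=(F^-)^E(s)$ a.e., and induction applies.

In the second, $(F^-)^E(s)$ has cofinality $\kappa$ a.e. A nonconstant basic function has values of cofinality $<\kappa$ a.e. So $(F^-)^E$ is a.e. a constant $\delta$, and $F^E(s^\frown\alpha)=\ell_\delta(\alpha)$ a.e. ∎

Fix a pairing function on $\lambda$. Let $Y_0$ be the set of constants below $\lambda$. Let $Y_{n+1}$ be the set of functions
$$s^\frown\alpha\longmapsto\langle u(s^\frown\alpha),\ b_{y(s)}(\alpha)\rangle\qquad(u\text{ basic},\ y\in Y_n).$$
Each $Y_n$ has size $\lambda$.

**Lemma 4.4.** For every family $X$ of at most $\lambda$ functions $[\kappa]^n\to\lambda$, there are injections $f_s:\lambda\to\lambda$ ($s\in[\kappa]^n$) such that, for each $F\in X$, every section of $s\mapsto f_s(F(s))$ is a.e. equal to a member of some $Y_l$.

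*Proof.* For $n=0$ use the identity. For arity $n+1$, take $E$ from Lemma 4.3, and a map $e:\lambda\to\kappa$ that is injective on each fibre of $\beta\mapsto\beta^E$.

Choose pairwise inequivalent functions $x_\xi:\kappa\to\kappa$ ($\xi<\lambda$) whose classes include those of all the functions $\alpha\mapsto e(F(s^\frown\alpha))$. Let $F^*(s)$ be the index of this function. Apply the induction hypothesis to the functions $F^*$, obtaining injections $g_s$.

By (H1), the partial injection $[x_\xi]\mapsto g_s(\xi)$ belongs to the ultrapower. It extends there to an injection of $j_{\mathcal U}(\kappa)$ into itself, by sending every other $\beta$ to $\lambda+\beta$. So there are injections $\pi_{s,\alpha}:\kappa\to\kappa$ such that, for each $\xi$,
$$\pi_{s,\alpha}(x_\xi(\alpha))=b_{g_s(\xi)}(\alpha)\quad\text{for a.e. }\alpha.$$
Put $f_{s^\frown\alpha}(\beta)=\langle\beta^E,\pi_{s,\alpha}(e(\beta))\rangle$. This map is injective. For every $F\in X$, every $s$, and a.e. $\alpha$,
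$$f_{s^\frown\alpha}(F(s^\frown\alpha))=\big\langle F^E(s^\frown\alpha),\ b_{g_s(F^*(s))}(\alpha)\big\rangle.$$
The choices of $E$ and $g_s$ now give the claim for sections of positive arity. Sections of arity $0$ belong to $Y_0$. ∎

### 4.4. Making $\kappa$ into $\aleph_\omega$

Let $\mathbb C=\operatorname{Col}(\kappa^{+3},{<}j_{\mathcal U}(\kappa))$, computed in $\operatorname{Ult}(W,\mathcal U)$. The ultrapower contains only $|j_{\mathcal U}(\kappa)|=\kappa^{++}$ maximal antichains of $\mathbb C$. By (H1), descending sequences in $\mathbb C$ of length $<\kappa^{++}$ have lower bounds. So $W$ contains a filter $K\subseteq\mathbb C$ that is generic over the ultrapower.

Let $\mathbb R$ be Prikry forcing with interleaved collapses guided by $K$. Conditions are pairs $(u,H)$ as follows.

- The stem is $u=(g_0,\alpha_0,g_1,\dots,\alpha_{n-1},g_n)$, with $\alpha_0<\dots<\alpha_{n-1}<\alpha_n=\kappa$ inaccessible. Here $g_0\in\operatorname{Col}(\omega_1,{<}\alpha_0)$ and $g_{i+1}\in\operatorname{Col}(\alpha_i^{+3},{<}\alpha_{i+1})$.
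- The upper part $H$ has domain in $\mathcal U$ and $[H]\in K$. For $\alpha\in\operatorname{dom}H$, we have $u\in V_\alpha$ and $H(\alpha)\in\operatorname{Col}(\alpha^{+3},{<}\kappa)$.

A direct extension strengthens the $g_i$ and $H$. A general extension may also append pairs $(\alpha,g)$ with $g\le H(\alpha)$.

We use the standard properties of this forcing (see [GS, §2] and [HU, §2]). Conditions with the same stem are compatible, so it is $\lambda$-cc. It adds no reals, and it makes $\kappa=\aleph_\omega$ a strong limit. Its Prikry sequence $\vec\kappa=\langle\kappa_n:n<\omega\rangle$ is almost contained in every member of $\mathcal U$. The direct extension order is countably closed. Finally, upper parts $H_u$ indexed by stems can be diagonalized: there is an upper part $H$ with $H(\alpha)\le H_u(\alpha)$ whenever $\alpha\in\operatorname{dom}H$ and $u\in V_\alpha$.

**Lemma 4.5.** Every $\omega$-sequence of ordinals in $W^{\mathbb R}$ has the form $\langle F_i(\vec\kappa{\restriction}m_i):i<\omega\rangle$ for some $\langle(F_i,m_i):i<\omega\rangle\in W$.

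*Proof.* This is a form of the strong Prikry property. Fix a name $\dot\beta$ for an ordinal. Call a stem $u$ *good* if some $(u,H)$ forces an equation $\dot\beta=F(\vec\kappa{\restriction}m)$ with $F\in W$. Call it *bad* if no direct strengthening of it is good. By countable closure, it suffices to show that no stem is bad.

Let $u$ be bad. By genericity of $K$, there is $H_u$ such that for a.e. $\alpha$, either $u^\frown(\alpha,H_u(\alpha))$ is bad, or $u'^\frown(\alpha,H_u(\alpha))$ is good for some direct strengthening $u'\in V_\alpha$ of $u$.

If the second alternative held a.e., normality would make $u'$ and the arity $m$ constant a.e. Diagonalize the witnessing upper parts, and combine the functions $F$ according to the value of the next Prikry point. This shows that $u'$ is good, a contradiction.

So the first alternative holds a.e., and we may assume it holds throughout $\operatorname{dom}H_u$. If any bad stem exists, diagonalizing the $H_u$ gives a condition all of whose extensions have bad stems. But an extension deciding $\dot\beta$ has a good stem. ∎

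**Proposition 4.6.** $(*)_\lambda$ holds in $W^{\mathbb R}$.

*Proof.* Let $Y$ consist of the basic functions and the members of all $Y_n$. For each set $B\subseteq Y$ that is countable in $W$, let $Z_B$ be the union of $\omega$ with the set of values of members of $B$ on finite subsequences of $\vec\kappa$. Identify $\lambda^3$ with $\lambda$, and let $\mathcal Y$ consist of the countable sets $Z_B^3$. Since $\lambda^{\aleph_0}=\lambda$ in $W$, we have $|\mathcal Y|\le\lambda$.

Given $\mathcal X$, represent its members as in Lemma 4.5. By the chain condition, all functions used lie in a family $X\in W$ of at most $\lambda$ functions into $\lambda$. In $W$, take $E$ from Lemma 4.3, and take $e:\lambda\to\kappa$ injective on each fibre of $\beta\mapsto\beta^E$.

For $F\in X$ of arity $m$, define $F^{(n)}:[\kappa]^n\to\kappa$ as follows.

- If $n\ge m$, put $F^{(n)}(t)=e(F(t{\restriction}m))$.
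- If $n<m$, use normality to choose $F^{(n)}(t)$ so that, for a.e. $s$,
$$e(F(t^\frown s))<\min s\ \Longrightarrow\ e(F(t^\frown s))=F^{(n)}(t).\tag{4}$$

For each $n$, apply Lemma 4.4 to $\{F^{(n)}:F\in X\}$. This gives injections $f_s$ for all finite $s$. In the extension define
$$f(\beta)=\big(\beta^E,\ n,\ f_{\vec\kappa\restriction n}(e(\beta))\big),\qquad\text{where $n$ is least with }e(\beta)<\kappa_n.$$
This map is injective.

Let $x=\{\beta_i:i<\omega\}\in\mathcal X$, where $\beta_i=F_i(\vec\kappa{\restriction}m_i)$. By a diagonal intersection in $W$, choose $A\in\mathcal U$ such that (4), and the conclusions of Lemmas 4.3 and 4.4 for all $F_i$ and $F_i^{(n)}$, hold for every $t$ and every $s\subseteq A$ above $t$. Choose $k$ with $\kappa_l\in A$ for all $l\ge k$. Then
$$e(\beta_i)=F_i^{(n)}(\vec\kappa{\restriction}n)\quad\text{whenever }n\ge k\text{ and }e(\beta_i)<\kappa_n.\tag{5}$$

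Put $t=\vec\kappa{\restriction}k$, which is an element of $W$. In $W$, form a countable $B\subseteq Y$ containing, for every $i$:

- the basic function for the section of $F_i^E$ at $t{\restriction}\min(k,m_i)$;
- for each $n\ge k$, the member of $Y$ for the section of $s\mapsto f_s(F_i^{(n)}(s))$ at $t$;
- for each $n<k$, the constant $f_{t\restriction n}(F_i^{(k)}(t))$.

By (5) and the choice of $A$, all three coordinates of $f(\beta_i)$ lie in $Z_B$. So $f[x]\subseteq Z_B^3$. ∎

*Proof of Theorem C.* In $W^{\mathbb R}$, CH holds, $\kappa=\aleph_\omega$ is a strong limit, $\lambda=\aleph_{\omega+1}$, and $\kappa^{\aleph_0}=2^\kappa=2^\lambda=\aleph_{\omega+2}$. GCH holds above. Proposition 4.6 and Lemma 4.1 give the three universal groups of size $\aleph_{\omega+1}$. Every other infinite cardinal is covered by (K1) or (K2).

For the negative model, repeat the construction using only Cohen promises. Then $\mathbb P$ is $\lambda$-cc. The proof of (H1) is unchanged, so $K$ exists and the final cardinal arithmetic is the same.

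The final model is now a $\lambda$-cc extension of $V$, so every club of $\lambda$ contains a club from $V$. There are only $\lambda$ functions $\kappa\to\lambda$ in $V$. Hence Lemma 2.1 applies with $\mu=\kappa$ and $\chi=\lambda$. Since $\kappa^{\aleph_0}>\lambda$, $\mathsf{Univ}(\aleph_{\omega+1})$ fails. ∎
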